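\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\IQC}{\mathbf{IQC}}
\newcommand{\QP}{\mathbf{QP}}
\newcommand{\QL}{\mathbf{QL}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\goa}{\mathfrak{a}}
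\newcommand{\gob}{\mathfrak{b}}
\newcommand{\gop}{\mathfrak{p}}
\newcommand{\goq}{\mathfrak{q}}
\newcommand{\gor}{\mathfrak{r}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\paar}[1]{\langle #1\rangle}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{The First-Order Logic of Intuitionistic Zermelo-Fraenkel Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedman and \v{S}\v{c}edrov showed in 1986 that Intuitionistic Zermelo-Fraenkel Set Theory ($\IZF$) proves all instances of certain formulas of predicate logic that are not intuitionistically derivable. Assuming that $\ZF$ is $\Sigma^0_1$-sound, we determine exactly which formulas have all their instances provable in $\IZF$. They are the consequences of an explicit sequence of patching axioms, which reflect independence of premise for unique witnesses. This logic is not finitely axiomatizable. It is the logic of every subtheory of $\IZF$ containing Extensionality, Pairing, Union and Full Separation, and a single parameter-free translation witnesses completeness.

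The proof builds a Heyting-valued universe over a model of $\ZF$ without choice. Its frame comes from a Kripke model arranged so that every $\neg\neg$-stable truth value is locally given by a sentence.
\\[1ex]
MSC 03B55 03E70 03F50 03F55 03E25
\end{abstract}

\section{Introduction}
A theory based on intuitionistic logic may prove all instances of a logical law that is not intuitionistically valid. In set theory one source of such laws is {\em Independence of Premise}. Consider the schemata
\begin{eqnarray*}
\IP && (\neg\varphi\to\exists x\,\psi(x))\to\exists x\,(\neg\varphi\to\psi(x))\\[1ex]
\IP! && (\varphi\to\exists! x\,\psi(x))\to\exists x\,(\varphi\to\psi(x))
\end{eqnarray*}
where $x$ is not free in $\varphi$. Nemoto and Rathjen \cite{NR} studied the first in the form of a rule; see also \cite{FNR,Uftring}. The second is provable outright in Intuitionistic Zermelo-Fraenkel Set Theory ($\IZF$), the witness being $\bigcup\{x:\varphi\wedge\psi(x)\}$. A union of this kind also supplies the witness in \cite{NR}. Such unions have consequences in pure logic. For example, $\IZF$ proves every instance of
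\begin{equation}\label{first}
\forall x\,\forall y\,\exists z\,\bigl[\bigl(A\to(B(z)\leftrightarrow B(x))\bigr)\wedge\bigl(\neg A\to(B(z)\leftrightarrow B(y))\bigr)\bigr].
\end{equation}

The {\em first-order logic} $\QL(T)$ of a theory $T$ consists of those sentences of predicate logic without equality all of whose instances are provable in $T$. For Heyting arithmetic it is intuitionistic predicate logic, $\IQC$, by work of de Jongh and Leivant \cite{Leivant}. For set theories the following is known.

\begin{theorem}\label{known}
\begin{itemize}
\item[(i)] {\em (Passmann \cite{P20})} The propositional logic of $\IZF$ is intuitionistic propositional logic.
\item[(ii)] {\em (Passmann \cite{P24})} $\QL(\CZF)=\IQC$, where $\CZF$ is Constructive Zermelo-Fraenkel Set Theory.
\item[(iii)] {\em (Friedman and \v{S}\v{c}edrov \cite{FS86})} If $T$ contains Extensionality, Pairing, Union and Full Separation, then $\IQC\subsetneq\QL(T)$.
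\end{itemize}
\end{theorem}

This leaves the question of what $\QL(\IZF)$ is. Iemhoff and Passmann pose it as a challenging open problem \cite[Question 65]{IP21}. It is not even clear that the logic has an effective axiomatization. Its definition is $\Pi^0_2$, and the logics of several constructive arithmetical theories are $\Pi^0_2$-complete, by results of Plisko and Visser (see \cite{Visser}).

We answer the question. Fix $n\geq 1$, a binary predicate letter $R$, and $j$-ary predicate letters $A_{ji}$ for $1\leq i\leq j\leq n$. Let $v_j$ be the $n$-tuple of formulas
$$\bigl(A_{j1}(x_1,\ldots,x_j),\ldots,A_{jj}(x_1,\ldots,x_j),\bot,\ldots,\bot\bigr),$$
and let $\one_i$ have $\top$ in place $i$ and $\bot$ elsewhere. Write $v\doteq v'$ for the conjunction of the equivalences between corresponding entries of $v$ and $v'$. The $n$th {\em patching axiom} is
\begin{multline*}
\PP_n\qquad \forall u\,R(u,u)\;\to\;\forall x_1\exists z_1\ldots\forall x_n\exists z_n\\
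\Bigl[\,\bigwedge_{i,j}\bigl(v_j\doteq\one_i\to R(z_j,x_i)\bigr)\;\wedge\;\bigwedge_{j,k}\bigl(v_j\doteq v_k\to R(z_j,z_k)\bigr)\Bigr].
\end{multline*}
One may read $v_j$ as an instruction for patching $z_j$ together from $x_1,\ldots,x_j$. The axiom says that the instructions can be carried out, and that equivalent instructions give indistinguishable results. Thus (\ref{first}) follows from $\PP_2$. Let $\QP$ be $\IQC$ together with the universal closures of all substitution instances of the $\PP_n$.

\begin{theorem}\label{Main}
Assume that $\ZF$ is $\Sigma^0_1$-sound. Let $T$ be a subtheory of $\IZF$ containing Extensionality, Pairing, Union and Full Separation.
\begin{itemize}
\item[(i)] $\QL(T)=\QP$. In particular, $\QL(\IZF)=\QP$.
\item[(ii)] There is a single parameter-free translation $\tau$ such that, for every sentence $A$,
$$T\vdash A^\tau\quad\mbox{iff}\quad\QP\vdash A.$$
\item[(iii)] $\QP$ is not axiomatizable over $\IQC$ by finitely many schemata.
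\end{itemize}
\end{theorem}

So Infinity, Powerset, Collection and Set Induction contribute no logical laws. The theorem applies to $\IZF$ with Replacement in place of Collection, to intuitionistic Zermelo set theory, and to $\CZF$ with Full Separation. We also show that the relative first-order logic of $\IZF$, whose determination is proposed in \cite{IP21} as a first step, is $\IQC$ (Corollary \ref{relative}).

There are three obstacles to completeness. First, set theory can patch along any truth value, whether or not it is expressible in the given first-order language. In Section \ref{kripke} we therefore adjoin to that language a propositional letter for each $\neg\neg$-stable truth value of the frame that is yet to be built. Second, set theory can patch infinitely many sets at once. In Section \ref{frame} we neutralize this by working over a model of $\ZF$ with a set that behaves like a set of atoms. The use of atoms as labels for the elements of a model follows an idea of Freyd \cite{Freyd}. Third, the resulting translation has a parameter. In Section \ref{parameter} we enlarge the frame so that the parameter becomes definable. Passing from a coherent choice of witnesses to its finite approximations, as the $\PP_n$ do, is familiar from the classical theory of Henkin quantifiers \cite{Barwise}.

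\section{Set theories and their logics}
\subsection{Translations}
$\IZF$ is formulated in intuitionistic logic with equality. Its axioms are Extensionality, Pairing, Union, Infinity, Powerset, Full Separation, Collection and Set Induction.

The language of pure predicate logic has predicate letters of every arity, and no equality or function symbols. Following \cite{P24}, a {\em translation} $\tau$ assigns to each $n$-ary letter $P$ a set-theoretic formula $P^\tau(x_1,\ldots,x_n)$ with no other free variables. It is extended to all formulas by commuting with $\bot$, the connectives and the quantifiers. Then
$$\QL(T)=\{A: T\vdash A^\tau\mbox{ for every translation }\tau\}.$$
In a {\em translation with a parameter}, the formulas $P^\tau$ may contain one further free variable.

\begin{proposition}[Soundness]\label{soundness}
Let $T$ contain Extensionality, Pairing, Union and Full Separation. If $\QP\vdash A$, then $T\vdash A^\tau$ for every translation $\tau$, with or without a parameter.
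\end{proposition}
\begin{proof}
It suffices to prove the set-theoretic instances of $\PP_n$. Given $x_1,\ldots,x_j$, let
$$z_j=\Bigl\{w\in x_1\cup\ldots\cup x_j:\ \bigvee_{i\leq j}\bigl(A_{ji}(x_1,\ldots,x_j)\wedge w\in x_i\bigr)\Bigr\}.$$
By Extensionality, $v_j\doteq\one_i$ implies $z_j=x_i$, and $v_j\doteq v_k$ implies $z_j=z_k$. Now use the reflexivity of $R$.
\end{proof}

\subsection{Heyting-valued universes}
In this subsection we work in $\ZF$. A {\em frame} is a complete Heyting algebra. Frame homomorphisms preserve finite meets and arbitrary joins. For a frame $H$, the class $V^H$ of {\em names} is generated by the clause that every subset of $V^H\times H$ is a name. Truth values are given by
\begin{align*}
\val{\goa\in\gob}&=\bigvee_{\paar{\gob',h}\in\gob}h\wedge\val{\goa=\gob'},\\
\val{\goa=\gob}&=\bigwedge_{\paar{\goa',h}\in\goa}\bigl(h\to\val{\goa'\in\gob}\bigr)\ \wedge\bigwedge_{\paar{\gob',h}\in\gob}\bigl(h\to\val{\gob'\in\goa}\bigr),
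\end{align*}
and by the operations of $H$ for compound formulas. Every theorem of $\IZF$ has value $1$, and no choice is needed to prove this \cite{Grayson}. The canonical name of a set $s$ is $\check s$. If $s\neq t$ then $\val{\check s=\check t}=0$.

We shall use the standard generalization of Friedman's negative translation \cite{F73} to quotient frames. Let $\pi:H\to H'$ be a surjective frame homomorphism with right adjoint $\pi_*$. Applying $\pi$ hereditarily gives a surjection $\pi:V^H\to V^{H'}$. Let $J$ be a formula with a hole, possibly containing names, and write $J\varphi$ for the result of filling the hole with $\varphi$. We say that $J$ {\em defines} $\pi$ if $\val{J\varphi}=\pi_*\pi\val{\varphi}$ for all $\varphi$. In $\IZF$, define by set recursion
\begin{align*}
x=^Jy\ &\leftrightarrow\ \forall x'\in x\,J\exists y'\in y\,(x'=^Jy')\ \wedge\ \forall y'\in y\,J\exists x'\in x\,(x'=^Jy'),\\
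x\in^Jy\ &\leftrightarrow\ J\exists y'\in y\,(x=^Jy').
\end{align*}
Obtain $\varphi^J$ from $\varphi$ by replacing $=,\in$ with $=^J,\in^J$ and prefixing $J$ to $\bot$, to disjunctions and to existential subformulas.

\begin{lemma}\label{quotient}
If $J$ defines $\pi$, then $\val{\varphi^J(\vec\goa)}_H=\pi_*\val{\varphi(\pi\vec\goa)}_{H'}$.
\end{lemma}
\begin{proof}
The map $\pi_*$ preserves meets, $\pi\pi_*$ is the identity, and $h\to\pi_*u=\pi_*(\pi h\to u)$. These identities give the atomic cases by induction on names, and then the general case by induction on $\varphi$.
\end{proof}

\section{A Kripke model with coherent patching}\label{kripke}
In this section we work in the constructible universe $\LL$, so that choice and the generalized continuum hypothesis are available. Fix a sentence $A$ with $\QP\nvdash A$, and let $\La$ be the finite language consisting of its predicate letters. Throughout the section, $\vdash$ and the word ``theory'' refer to derivability in $\QP$.

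Let $x\approx y$ be the conjunction of the formulas
$$\forall\vec u\,\forall\vec w\,\bigl(P(\vec u,x,\vec w)\leftrightarrow P(\vec u,y,\vec w)\bigr)$$
over all letters $P$ of $\La$ and all their argument places. $\IQC$ proves that $\approx$ is an equivalence relation respected by every $\La$-formula. We use the elements of $C=\omega_2$ as individual constants. A theory is {\em prime} if it is consistent and deductively closed, contains a disjunct of each of its disjunctions, and contains an instance of each of its existential sentences.

\subsection{Letters for stable truth values}
Suppose $\nvdash\neg\varphi(\vec u)$. The usual Henkin construction gives a prime $\La$-theory with set of constants $\omega$ which contains an instance of $\varphi$ and contains $\psi$ or $\neg\psi$ for every sentence $\psi$. Choose a sequence $(\Sigma_m)_{m\in\omega}$ of such theories which deals with every such $\La$-formula $\varphi$.

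Let $G$ be the set of pairs $(m,g)$ with $m\in\omega$ and $g:C\to\omega$. For an $\La$-sentence $\varphi$ with constants from $C$, put
$$G(\varphi)=\{(m,g):\varphi^g\in\Sigma_m\},$$
where $\varphi^g$ results from replacing each constant $d$ with $g(d)$. The map $\varphi\mapsto G(\varphi)$ takes conjunctions to intersections and negations to complements. If $G(\varphi)=\emptyset$, then $\vdash\neg\varphi$.

For $N\subseteq C$ let $\K(N)$ be the Boolean algebra of those $K\subseteq G$ for which there is a finite $N_0\subseteq N$ such that membership of $(m,g)$ in $K$ depends only on $m$ and $g{\restriction}N_0$. For $N\subseteq M\subseteq C$, the language $\La(M,N)$ extends $\La$ by the constants in $M$ and by a propositional letter $[K]$ for each $K\in\K(N)$. The {\em Boolean axioms} for $N$ are
$$[K\cap K']\leftrightarrow[K]\wedge[K'],\qquad [G\setminus K]\leftrightarrow\neg[K],\qquad [G(\varphi)]\leftrightarrow\neg\neg\varphi,$$
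where $K,K'\in\K(N)$ and $\varphi$ is an $\La$-sentence with constants from $N$. They imply $[G]$, $\neg[\emptyset]$ and $\neg\neg[K]\to[K]$. They also imply $[K]\to[K']$ when $K\subseteq K'$, and $\neg\neg\bigvee_i[K_i]$ when finitely many $K_i$ cover $G$.

\subsection{Tables}
A {\em vector} $v$ assigns formulas to finitely many terms, that is, variables or constants. For terms $t$ outside its domain we put $v(t)=\bot$. The vector $\one_t$ assigns $\top$ to $t$. We write $v\doteq v'$ for the conjunction of $v(t)\leftrightarrow v'(t)$ over all $t$ in either domain. A {\em table} is a set of pairs $(v,t)$ of a vector and a term. It is {\em closed} if no variable occurs free in it. For a finite table $\Theta$ let
$$\Coh(\Theta)\ \equiv\bigwedge_{(v,t),(v',t')\in\Theta}\bigl(v\doteq v'\to t\approx t'\bigr).$$

\begin{definition}
Let $\Delta$ be a closed table. A {\em $\Delta$-patching sentence} is a sentence $\mathbf{Q}\,\Coh(\Theta)$, where $\mathbf{Q}$ is a possibly empty string of quantifiers on distinct variables and $\Theta$ consists of
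\begin{itemize}
\item finitely many pairs from $\Delta$,
\item finitely many pairs $(\one_t,t)$, with $t$ a constant or a universally quantified variable,
\item one pair $(v,z)$ for each existentially quantified variable $z$, where every variable in the domain of $v$ or free in its values is universally quantified to the left of $z$.
\end{itemize}
For $\Delta$ in $\La(M,N)$, let $\Ax(M,N,\Delta)$ consist of the Boolean axioms for $N$ and all $\Delta$-patching sentences of $\La(M,N)$.
\end{definition}

These sentences say that the patchings recorded in $\Delta$ can be continued coherently for any finite number of steps. Every $\emptyset$-patching sentence is a theorem of $\QP$. To see this, replace its constants by variables universally quantified at the front and insert vacuous quantifiers to make the prefix alternate. The result follows from an instance of some $\PP_n$ with $\approx$ for $R$.

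\begin{lemma}\label{conservative}
Each of the following is a conservative extension of $\Ax(M,N,\Delta)$:
\begin{itemize}
\item[(i)] $\Ax(M',N,\Delta)$, for $M\subseteq M'$;
\item[(ii)] $\Ax(M\cup\{e\},N,\Delta\cup\{(v,e)\})$, for $e\notin M$ and a closed vector $v$ of $\La(M,N)$;
\item[(iii)] $\Ax(M,M,\Delta)$.
\end{itemize}
Moreover, $\Ax(M,M,\emptyset)\nvdash A$.
\end{lemma}
\begin{proof}
(i) In a new patching sentence, replace the new constants by fresh variables universally quantified at the front. This gives an old patching sentence which implies the new one.

(ii) Let $\Psi$ be the set of patching sentences for the enlarged table in which $e$ occurs only as the second component of the pair $(v,e)$. Replacing all other occurrences of $e$ by a variable as in (i), we see that every new axiom follows from $\Psi$. Finitely many members of $\Psi$ follow from a single one, $\psi(e)$, obtained by renaming variables apart, concatenating the prefixes, and taking the union of the tables together with $(v,e)$. Now $\exists z\,\psi(z)$ is a $\Delta$-patching sentence of $\La(M,N)$. Hence $e$ can be eliminated.

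(iii) Consider a derivation of a sentence of $\La(M,N)$ from $\Ax(M,M,\Delta)$. We shall substitute sentences of $\La(M,N)$ for the new letters. Any such substitution fixes $\Delta$ and the conclusion, and preserves axioms of $\QP$ and $\Delta$-patching sentences. So we need only make the finitely many Boolean axioms used in the derivation follow from the old Boolean axioms.

Let $[K_1],\ldots,[K_r]$ be the old letters occurring in these finitely many axioms. Let $\varphi_1,\ldots,\varphi_l$ be the sentences for which an axiom of the third kind is used. A {\em pattern} $t$ chooses one of $K_i$ and $G\setminus K_i$ for each $i\leq r$, and one of $\neg\neg\varphi_i$ and $\neg\varphi_i$ for each $i\leq l$. Let $K_t$ be the intersection of the chosen sets, $\varphi_t$ the conjunction of the chosen sentences, and $\psi_t\equiv[K_t]\wedge\varphi_t$. The old Boolean axioms prove that the $\psi_t$ are pairwise contradictory and that $\neg\neg\bigvee_t\psi_t$.

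Suppose $K_t\cap G(\varphi_t)=\emptyset$. Let $\chi$ arise from $\varphi_t$ by existentially quantifying the constants outside $N$. Membership in $K_t$ does not depend on the values at these constants, and each $\Sigma_m$ is prime. Hence $K_t\cap G(\chi)=\emptyset$. The old Boolean axioms therefore prove $\neg([K_t]\wedge\chi)$, and so $\neg\psi_t$. We discard these patterns.

For each remaining pattern choose $\gamma_t\in K_t\cap G(\varphi_t)$. For each new letter $[K]$ substitute
$$\neg\neg\bigvee\{\psi_t:\gamma_t\in K\}.$$
The Boolean axioms in question become equivalences between $\neg\neg$-stable sentences, so it suffices to prove them under each hypothesis $\psi_t$. Under $\psi_t$, each old letter $[K]$ occurring in them, and each substitute for a new letter $[K]$, is provable if $\gamma_t\in K$ and refutable otherwise. Likewise $\neg\neg\varphi_i$ is provable if $\gamma_t\in G(\varphi_i)$ and refutable otherwise. The axioms follow.

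For the last assertion, repeat this argument treating all letters as new and taking $\psi_t\equiv\varphi_t$. Here $G(\varphi_t)=\emptyset$ implies $\vdash\neg\varphi_t$, and the $\emptyset$-patching sentences are theorems of $\QP$. Thus a derivation of $A$ from $\Ax(M,M,\emptyset)$ would give one in $\QP$.
\end{proof}

\subsection{The nodes}
A {\em mixture} over $M$ is a function $\mu:G\to M$ with finite range whose fibres belong to $\K(M)$. We write $[\mu=d]$ and $[\mu=\nu]$ for the letters of the corresponding subsets of $G$. The vector $v_\mu$ assigns $[\mu=d]$ to each $d$ in the range of $\mu$. For a function $F$ from mixtures to constants, let $\Delta_F=\{(v_\mu,F(\mu)):\mu\in\mathrm{dom}(F)\}$.

\begin{definition}
A {\em node} is a triple $y=(M_y,\Gamma_y,F_y)$ such that
\begin{itemize}
\item $\omega\subseteq M_y\subseteq C$ and $|M_y|\leq\aleph_1$,
\item $F_y$ maps the set of all mixtures over $M_y$ into $M_y$,
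\item $\Gamma_y$ is a prime theory in $\La(M_y,M_y)$ containing $\Ax(M_y,M_y,\Delta_{F_y})$.
\end{itemize}
Nodes are ordered by inclusion in each component.
\end{definition}

The language of a node has size $\aleph_1$, so there are at most $\aleph_2$ nodes. The Boolean axioms give $[\mu=d]\to v_\mu\doteq\one_d$ and $[\mu=\nu]\to v_\mu\doteq v_\nu$. Hence $\Gamma_y$ contains
\begin{equation}\label{mix}
[\mu=d]\to F_y(\mu)\approx d\qquad\mbox{and}\qquad[\mu=\nu]\to F_y(\mu)\approx F_y(\nu).
\end{equation}

\begin{lemma}\label{nodes}
\begin{itemize}
\item[(i)] There is a node $y$ with $A\notin\Gamma_y$.
\item[(ii)] If a sentence $\varphi\to\psi$ of the language of $y$ is not in $\Gamma_y$, then there is $y'\geq y$ with $\varphi\in\Gamma_{y'}$ and $\psi\notin\Gamma_{y'}$.
\item[(iii)] If a sentence $\forall u\,\varphi(u)$ of the language of $y$ is not in $\Gamma_y$, then there are $y'\geq y$ and $d\in M_{y'}$ with $\varphi(d)\notin\Gamma_{y'}$.
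\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{conservative}, in each case we have a theory containing some $\Ax(M,N,\Delta_F)$ and a sentence which it does not derive: $A$, or $\psi$, or $\varphi(d)$ for a new constant $d$. Repeat the following three steps $\omega$ times, keeping that sentence underivable.

First extend the theory to a prime theory by the Henkin construction, adding at most $\aleph_1$ constants. Next add the letters and axioms for all constants now present, using Lemma \ref{conservative}(i) and (iii). Finally extend $F$ to all mixtures over these constants, by at most $\aleph_1$ successive applications of Lemma \ref{conservative}(ii).

Each sentence and each mixture depends on only finitely many constants. So the union of the stages is a node.
\end{proof}

Each $\Sigma_m$ gives a node $y_m$ with $M_{y_m}=\omega$. Fix $\iota:C\to\omega$ which is the identity on $\omega$, and let $F_{y_m}(\mu)=\mu(m,\iota)$. Consider the substitution which replaces $[K]$ by $\top$ if $(m,\iota)\in K$ and by $\bot$ otherwise. Let $\Gamma_{y_m}$ consist of the sentences which it sends into $\Sigma_m$. This is a prime theory containing the Boolean axioms. It contains $v_\mu\doteq\one_{F_{y_m}(\mu)}$ for all $\mu$, so the required patching sentences follow from $\emptyset$-patching sentences.

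\section{The Heyting-valued structure}\label{frame}
\subsection{The ground model}
Let $\lambda$ be the least fixed point of the aleph function of $\LL$. Permutations below move only finitely many elements. A {\em support} of an object on which the permutations of $S$ act is a finite $a\subseteq S$ such that the object is invariant under all permutations fixing $a$ pointwise.

\begin{proposition}\label{ground}
There are a generic extension $\LL[\mathcal G]$, a model $W$ of $\ZF$ with $\LL\subseteq W\subseteq\LL[\mathcal G]$, and an infinite set $S\in W$ such that:
\begin{itemize}
\item[(i)] $W$ and $\LL$ have the same sets of rank less than $\omega_3$;
\item[(ii)] every subset of $S^{<\omega}\times\omega_3$ in $W$ has a support;
\item[(iii)] the forcing notion and the transitive closure of $S$ have size less than $\lambda$ in $\LL[\mathcal G]$.
\end{itemize}
\end{proposition}
\begin{proof}
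The Jech-Sochor theorem \cite[Theorem 6.1]{Jech} provides, for a permutation model and an ordinal $\alpha$, a symmetric extension $W$ of its kernel and $S\in W$ such that the $\alpha$th iterated power set of the atoms is $\in$-isomorphic to that of $S$ in $W$. The forcing adds Cohen subsets of a regular cardinal $\kappa$ larger than this iterated power set. Apply the theorem to the basic Fraenkel model with countably many atoms and kernel $\LL$, with $\alpha=\omega_3+\omega$. The closure of the forcing gives (i), and the isomorphism gives (ii). We can take $\kappa<\lambda$, which gives (iii).
\end{proof}

Until the end of Section \ref{parameter} we work in $W$. A set is {\em small} if it has size less than $\lambda$ in $\LL[\mathcal G]$. Since $\lambda$ is a strong limit cardinal there, power sets of small sets are small.

\subsection{The frame}
Let $X$ be the set of pairs $(y,f)$ with $y$ a node and $f:S\to M_y$. A {\em base} of $U\subseteq X$ is a finite $a\subseteq S$ such that membership of $(y,f)$ in $U$ depends only on $y$ and $f{\restriction}a$. For $(y,f)\in X$ put
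$$U^f=\{(m,g)\in G:(y_m,g\circ f)\in U\}.$$
If $U$ has a base, then $U^f\in\K(M_y)$ by Proposition \ref{ground}(i).

\begin{definition}
$H$ is the set of all $U\subseteq X$ such that
\begin{itemize}
\item[(H1)] $U$ has a base;
\item[(H2)] if $(y,f)\in U$ and $y\leq y'$, then $(y',f)\in U$;
\item[(H3)] if $(y,f)\in U$, then $[U^f]\in\Gamma_y$.
\end{itemize}
\end{definition}

Condition (H3) ties arbitrary truth values to the letters of Section \ref{kripke}. The set $H$ contains $\emptyset$ and $X$ and is closed under binary unions and intersections.

A permutation $\theta$ of $S$ acts on $X$ by $\theta(y,f)=(y,f\circ\theta^{-1})$, and this action preserves $H$. A set with a base is specified by a tuple from $S$ and a set of pairs $(y,\vec d\,)$. All such sets of pairs lie in $\LL$, and there are at most $\aleph_3$ of them. It follows that $H$ is small. By Proposition \ref{ground}(ii), it also follows that every subset of $H$ and every function from $S$ to $H$ has a support.

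\begin{lemma}\label{joins}
$H$ is a frame under inclusion. If $a$ is a support of $\U\subseteq H$, then
$$\bigvee\U=\bigl\{(y,f):(y,f')\in\textstyle\bigcup\U\mbox{ for some $f'$ with }f'{\restriction}a=f{\restriction}a\bigr\}.$$
\end{lemma}
\begin{proof}
Call the right-hand side $Y$. It has base $a$, satisfies (H2), and includes every member of $\U$. Suppose $(y,f')\in U\in\U$ and $f'{\restriction}a=f{\restriction}a$. Then $[U^{f'}]\in\Gamma_y$ and $U^{f'}\subseteq Y^{f'}=Y^f$. So $Y$ satisfies (H3).

Let $Y'\in H$ be an upper bound of $\U$, with a base $b\supseteq a$. Take $y,f,f',U$ as above and a base $b'$ of $U$. By applying a permutation fixing $a$ to $U$ and $f'$, we may assume $b\cap b'\subseteq a$. Let $f''$ agree with $f$ on $b$ and with $f'$ elsewhere. Then $(y,f'')\in U\subseteq Y'$, whence $(y,f)\in Y'$. Thus $Y$ is the least upper bound.

For distributivity over $U_0\cap\bigvee\U$, apply the formula with an $a$ that also includes a base of $U_0$.
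\end{proof}

\begin{lemma}\label{finite}
For every $\goa\in V^H$ there are only finitely many $s\in S$ with $\val{\goa=\check s}\neq\emptyset$.
\end{lemma}
\begin{proof}
The sets $U_s=\val{\goa=\check s}$ are pairwise disjoint. Let $a$ be a support of the function $s\mapsto U_s$, and suppose $(y,f)\in U_s$ with $s\notin a$. Choose $t\neq s$ outside $a$ and outside some base of $U_s$. We may assume $f(t)=f(s)$. The transposition of $s$ and $t$ then fixes $(y,f)$ and maps $U_s$ to $U_t$, contradicting disjointness.
\end{proof}

\subsection{Interpreting the predicate letters}
Fix $s_0\in S$. For $\goa\in V^H$ and $(y,f)\in X$ define
$$\mu_{\goa,f}(\gamma)=\begin{cases}f(s)&\mbox{if }\gamma\in\val{\goa=\check s}^f,\\ f(s_0)&\mbox{if there is no such }s\in S.\end{cases}$$
By Lemma \ref{finite} this is a mixture over $M_y$. Put
$$\goa[y,f]=F_y(\mu_{\goa,f}).$$
Thus every name denotes a constant at every point of $X$. Let $\goa^-$ be the name $\{\paar{\check s,\val{\goa=\check s}}:s\in S\}$, which denotes $\{\goa\}\cap\check S$.

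\begin{lemma}\label{denote}
\begin{itemize}
\item[(i)] There is a finite $a\subseteq S$, depending on $\goa$, such that $\goa[y,f]$ depends only on $y$ and $f{\restriction}a$. If $y\leq y'$, then $\goa[y,f]=\goa[y',f]$.
\item[(ii)] $\goa[y_m,g\circ f]=g(\mu_{\goa,f}(m,g))$.
\item[(iii)] $\Gamma_y$ contains $\check s[y,f]\approx f(s)$.
\item[(iv)] If $(y,f)\in\val{\goa^-=\gob^-}$, then $\Gamma_y$ contains $\goa[y,f]\approx\gob[y,f]$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), let $a$ contain $s_0$, the finitely many $s$ of Lemma \ref{finite}, and bases of the corresponding sets $\val{\goa=\check s}$. For (ii), we have $\iota\circ g=g$, so $\mu_{\goa,g\circ f}(m,\iota)=g(\mu_{\goa,f}(m,g))$. Part (iii) follows from (\ref{mix}), since $\mu_{\check s,f}$ is constant with value $f(s)$.

For (iv), let $U=\val{\goa^-=\gob^-}$. Then $U\cap\val{\goa=\check s}=U\cap\val{\gob=\check s}$ for all $s$. So $\mu_{\goa,f}$ and $\mu_{\gob,f}$ agree on $U^f$. By (H3), $\Gamma_y$ contains $[\mu_{\goa,f}=\mu_{\gob,f}]$, and (\ref{mix}) applies.
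\end{proof}

For an $\La$-formula $\varphi(\vec u)$ and names $\vec\goa$, define
$$|\varphi(\vec\goa)|=\{(y,f)\in X:\varphi(\vec\goa[y,f])\in\Gamma_y\}.$$

\begin{lemma}\label{open}
$|\varphi(\vec\goa)|\in H$.
\end{lemma}
\begin{proof}
(H1) and (H2) follow from Lemma \ref{denote}(i). For (H3), let $(y,f)\in U=|\varphi(\vec\goa)|$. For each of the finitely many tuples $\vec d$ of values of the mixtures $\mu_{\goa_i,f}$, let $K_{\vec d}\subseteq G$ be the set on which they take these values. By Lemma \ref{denote}(ii),
$$K_{\vec d}\,\cap\,G(\varphi(\vec d\,))\subseteq U^f.$$
Reason in $\Gamma_y$. From $[K_{\vec d}]$ we get $\vec\goa[y,f]\approx\vec d$ by (\ref{mix}), hence $\varphi(\vec d\,)$, hence $[G(\varphi(\vec d\,))]$, and so $[U^f]$. Since $\neg\neg\bigvee_{\vec d}\,[K_{\vec d}]$ holds and $[U^f]$ is stable, $[U^f]$ follows.
\end{proof}

Number the predicate letters, and write $\#P$ for the number of $P$. Let $\tau_0$ be the following translation with parameter $q$:
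$$P^{\tau_0}(x_1,\ldots,x_n,q)\ \equiv\ \exists w\,\exists p\,\bigl(q=\paar{w,p}\wedge\paar{\#P,\paar{\{x_1\}\cap w,\ldots,\{x_n\}\cap w}}\in p\bigr).$$
It does not depend on $A$. The names $\goa^-$ form a small set. So there is a name $\gop$ which, for every $P$ in $\La$ and all $\vec\goa$, has the natural name for $\paar{\#P,\paar{\goa_1^-,\ldots,\goa_n^-}}$ as an entry with value $|P(\vec\goa)|$, and has no other entries. Let $\goq$ be the natural name for $\paar{\check S,\gop}$. Its transitive closure is small.

\begin{theorem}\label{truth}
For every $\La$-formula $\varphi$ we have $\val{\varphi^{\tau_0}(\vec\goa,\goq)}=|\varphi(\vec\goa)|$. In particular $\val{A^{\tau_0}(\goq)}\neq1$.
\end{theorem}
\begin{proof}
We use induction on $\varphi$. For an atom the left-hand side is
$$\bigvee_{\vec\gob}\Bigl(|P(\vec\gob)|\cap\bigcap_i\val{\goa_i^-=\gob_i^-}\Bigr),$$
which equals $|P(\vec\goa)|$ by Lemma \ref{denote}(iv). From now on we suppress $\vec\goa$. The cases of $\bot$, $\wedge$ and $\vee$ hold because each $\Gamma_y$ is prime.

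By Lemma \ref{nodes}(ii), $|\varphi\to\psi|$ is the largest set satisfying (H2) whose intersection with $|\varphi|$ is included in $|\psi|$. It belongs to $H$ by Lemma \ref{open}, so it is the implication in $H$.

Clearly $|\varphi(\gob)|\subseteq|\exists u\,\varphi(u)|$ for all $\gob$. Conversely, let $(y,f)\in|\exists u\,\varphi(u)|$, with witness $d\in M_y$. Take a support $a$ of $\U=\{|\varphi(\check s)|:s\in S\}$ which includes the finite sets given by Lemma \ref{denote}(i) for the suppressed names. Choose $s\notin a$, and obtain $f'$ by changing the value of $f$ at $s$ to $d$. Then $(y,f')\in|\varphi(\check s)|$ by Lemma \ref{denote}(iii). So $(y,f)\in\bigvee\U$ by Lemma \ref{joins}.

Clearly $|\forall u\,\varphi(u)|\subseteq|\varphi(\gob)|$ for all $\gob$. Let $U\in H$ be any lower bound of the sets $|\varphi(\gob)|$, and let $(y,f)\in U$, $y'\geq y$ and $d\in M_{y'}$. Choose $s$ outside a base of $U$ and outside the finite sets for the suppressed names, and define $f'$ as before. Then $(y',f')\in U\subseteq|\varphi(\check s)|$, so $\varphi(d)\in\Gamma_{y'}$. Lemma \ref{nodes}(iii) now gives $(y,f)\in|\forall u\,\varphi(u)|$.

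The last assertion follows from Lemma \ref{nodes}(i).
\end{proof}

\section{Eliminating the parameter}\label{parameter}
In this section $H$ is an arbitrary small frame in $W$. Our aim is the following.

\begin{theorem}\label{eliminate}
For every translation $\tau_0$ with a parameter there is a parameter-free translation $\tau$ with the following property. Let $H$ be a small frame and let $\goq\in V^H$ have small transitive closure. Then there are a frame $H^*$, an injection $c:H\to H^*$ preserving $\to$ and all meets and joins, and a surjection $\ell:V^{H^*}\to V^H$ preserving canonical names, such that for all $P$ and $\vec\goa$
$$\val{P^\tau(\vec\goa)}_{H^*}=c\,\val{P^{\tau_0}(\ell\vec\goa,\goq)}_H.$$
\end{theorem}

By induction on formulas, the equation then holds with any formula in place of $P$. We first reduce the parameter to a subset of $\omega$ and then make that subset definable. Both steps use the same construction.

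\subsection{Adding layers to a frame}
Let $\Omega_k$, for $k\in\omega$, be frames containing $H$ as a subframe. For $u\in\Omega_k$ let $\inte u$ be the largest element of $H$ below $u$. Put
$$H^+=\Bigl\{b\in\prod_k\Omega_k:\ b_k\leq\inte b_{k+1}\mbox{ for all }k\Bigr\}.$$
This is a subframe of the product. For $h\in H$ let $c(h)$ be the constant sequence, and for $b\in H^+$ let $\ell(b)=\bigvee_k\inte b_k$. Then $\ell$ is left adjoint to $c$ and $\ell c$ is the identity. Since the join defining $\ell(b)$ is increasing, $\ell$ preserves finite meets. So $\ell:H^+\to H$ is a surjective frame homomorphism with right adjoint $c$. It follows that $c$ preserves $\to$ and all meets. It plainly preserves joins too.

For $u\in\Omega_k$ let $u^{(k)}=(0,\ldots,0,u,1,1,\ldots)\in H^+$, with $u$ in place $k$. Put $e_k=1^{(k)}$. The projections $\pi_k:H^+\to\Omega_k$ are surjective frame homomorphisms. Directly from the definition of $H^+$,
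$$e_k\to b\ =\ (\inte b_k,\ldots,\inte b_k,b_k,b_{k+1},\ldots).$$
Therefore
\begin{equation}\label{nuclei}
c\ell(b)=\bigvee_k(e_k\to b)\qquad\mbox{and}\qquad(\pi_k)_*\pi_k(b)=e_k\to(b\vee e_{k+1}).
\end{equation}

\subsection{Reduction to a set of natural numbers}
\begin{lemma}\label{stepone}
Theorem \ref{eliminate} holds, with $H^*$ small, if $\tau$ is allowed a parameter denoting a subset of $\omega$.
\end{lemma}
\begin{proof}
Let $Z$ consist of $\goq$ and the names occurring hereditarily in it. Let $\B$ be the regular open algebra of the finite sequences from $Z$ beginning with $\goq$. It has elements $g_{n,z}$, expressing that $z$ is the $n$th term of the generic sequence. For fixed $n$ they are disjoint with join $1$. For fixed $z$ they have join $1$. Also $g_{0,\goq}=1$.

Let $\Omega$ be the coproduct of the frames $H$ and $\B$. Open surjections of locales are stable under pullback \cite[Chapter V]{JT}, so the map $H\to\Omega$ is injective and preserves $\to$ and all meets. Form $H^*=H^+$ with $\Omega_k=\Omega$ for all $k$. This frame is small. In $\Omega$ define
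$$\rho(m,n)=\bigvee\{g_{m,z'}\wedge g_{n,z}\wedge h:\ z\in Z,\ \paar{z',h}\in z\}.$$
A single name for a subset of $\omega$ can code the countably many truth values $e_k$ and $\rho(m,n)^{(k)}$. So there are fixed formulas $E(k)$ and $R_k(m,n)$ which take these values when that name is used as the parameter. By (\ref{nuclei}),
$$J\varphi\equiv\exists k\in\omega\,(E(k)\to\varphi)\qquad\mbox{and}\qquad J_k\varphi\equiv E(k)\to(\varphi\vee E(k+1))$$
define $\ell$ and $\pi_k$, respectively.

We now describe $\goq$ as the value at $0$ of the Mostowski collapse of $R_k$. Below $m$ and $n$ range over $\omega$. For a set variable $D$, abbreviate $\exists u'\,(u'=^Ju\wedge\paar{u',n}\in D)$ by $D(u,n)$. Let $\mathrm{Col}_k(D)$ be
$$\forall n\,\exists u\,D(u,n)\ \wedge\ \forall n\,\forall u\,\forall w\,\Bigl(D(u,n)\to\bigl(w\in^Ju\leftrightarrow\exists m\,(R_k(m,n)\wedge D(w,m))\bigr)\Bigr).$$
In the formula
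\begin{equation}\label{collapse}
\exists D\,\bigl(\mathrm{Col}_k(D)\wedge D(x,0)\bigr)
\end{equation}
regard $D(u,n)$, $w\in^Ju$ and $R_k(m,n)$ as atoms. Evaluate it in $\Omega$ by giving each atom the $k$th coordinate of its value in $H^+$, with set variables ranging over $V^{H^+}$. We claim that its value at $x=\goa$ is $\val{\ell\goa=\goq}_H$.

Put $I(\goa,n)=\bigvee_zg_{n,z}\wedge\val{\ell\goa=z}_H$. The properties of the $g_{n,z}$ give, for all names $\gob$,
\begin{equation}\label{member}
g_{n,z}\wedge\bigvee_m\bigl(\rho(m,n)\wedge I(\gob,m)\bigr)=g_{n,z}\wedge\val{\ell\gob\in z}_H.
\end{equation}
Let $D$ be the name whose entries are the names for $\paar{cz,\check n}$, with values $g_{n,z}^{(k)}$. Then $D(\goa,n)$ has value $I(\goa,n)$ in $\Omega$. By (\ref{member}), $\mathrm{Col}_k(D)$ has value $1$. This proves one inequality of the claim.

For the other, let $D$ be any name. Write $\beta$ for the value of $\mathrm{Col}_k(D)$ in $\Omega$, and identify $D(\goa,n)$ with its value there. We prove by induction on $z\in Z$ that, for all $\goa$ and $n$,
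\begin{equation}\label{unique}
\beta\wedge g_{n,z}\wedge D(\goa,n)=\beta\wedge g_{n,z}\wedge\val{\ell\goa=z}_H.
\end{equation}
By the induction hypothesis, (\ref{member}) holds below $\beta$ with $D$ in place of $I$. So the second conjunct of $\mathrm{Col}_k(D)$ puts the left-hand side of (\ref{unique}) below
$$\bigwedge_{\gob}\bigl(\val{\ell\gob\in\ell\goa}_H\leftrightarrow\val{\ell\gob\in z}_H\bigr)=\val{\ell\goa=z}_H.$$
Together with the first conjunct, this gives $\beta\wedge g_{n,z}\leq\bigvee_{\gob}D(\gob,n)\wedge\val{\ell\gob=z}_H$. The reverse inequality in (\ref{unique}) follows, because $D(u,n)$ respects $=^J$. Taking $n=0$ and $z=\goq$ proves the claim.

Obtain $\delta_k(x)$ from (\ref{collapse}) by prefixing $J_k$ to the atoms and the existential quantifiers. As in Lemma \ref{quotient}, $\val{\delta_k(\goa)}=(\pi_k)_*\val{\ell\goa=\goq}_H$. Taking the meet over $k$,
$$\val{\forall k\in\omega\,\delta_k(\goa)}=c\,\val{\ell\goa=\goq}_H.$$
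By Lemma \ref{quotient}, we can therefore translate $P(\vec x)$ as $\exists q\,\bigl(\forall k\in\omega\,\delta_k(q)\wedge(P^{\tau_0})^J(\vec x,q)\bigr)$.
\end{proof}

\subsection{Defining a set of natural numbers}
The remaining countably many truth values will be marked by classical statements which can be switched on by forcing. Marking the parts of a model by set-theoretic statements is the usual strategy in proofs of de Jongh theorems, cf.\ \cite{IP21,P20}.

Let $\lambda_n$ be the $n$th cardinal successor of $\lambda$ in $\LL$, with $\lambda_0=\lambda$. Let $\sigma(n)$ be the formula
\begin{center}
``$\lambda_n$ is countable and $\lambda_{n+1}$ is uncountable''.
\end{center}
It has no parameters other than $n$. For a small complete Boolean algebra $\B$, let $\B_n$ be the regular open algebra of $(\B\setminus\{0\})\times\lambda_n^{<\omega}$. It contains $\B$ as a complete subalgebra. A filter generic over $\LL[\mathcal G]$ is generic over $W$, and forcing over $\LL[\mathcal G]$ preserves all cardinals above the size of the forcing notion. Hence
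\begin{equation}\label{markers}
\val{\sigma(m)}_{\B}=0,\qquad\val{\sigma(n)}_{\B_n}=1,\qquad\val{\sigma(m)}_{\B_n}=0\ \mbox{ for }m\neq n.
\end{equation}

For an element $u$ of a frame, the map $h\mapsto((h\to u)\to u)$ is a frame homomorphism onto a complete Boolean algebra with least element $u$. Every Boolean quotient of the frame is of this form up to isomorphism \cite[III.10]{PP}. These maps are jointly injective, so every small frame is a subframe of a small complete Boolean algebra.

\begin{lemma}\label{steptwo}
Theorem \ref{eliminate} holds for parameters $\gor$ with $\val{\gor\subseteq\omega}=1$.
\end{lemma}
\begin{proof}
Let $r_n=\val{\check n\in\gor}$, and embed $H$ in a small complete Boolean algebra $\B$. Form $H^*=H^+$ from the complete Boolean algebras
$$\Omega_k=\B_{2k}\times\prod_n\bigl(\B_{2n+1}{\restriction}-r_n\bigr),$$
where $-r_n$ is the complement in $\B$. The frame $H$ is mapped diagonally into $\Omega_k$, and the first factor makes this map injective. Let $s^m_k=\val{\sigma(m)}_{\Omega_k}$. By (\ref{markers}), it is the unit of the factor coming from $\B_m$ if there is one, and $0$ otherwise.

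Put $J_w\varphi\equiv(\varphi\to0\in w)\to0\in w$ and
$$N(m)\ \equiv\ \forall w\,\bigl(\sigma(m)^{J_w}\to0\in w\bigr).$$
As $w$ ranges over names, $J_w$ defines all Boolean quotients of $H^+$. So by Lemma \ref{quotient}, $b\leq\val{N(m)}$ holds iff $\pi(b)\wedge\val{\sigma(m)}_{\B'}=0$ for every Boolean quotient $\pi:H^+\to\B'$. We claim that
\begin{equation}\label{detect}
b\leq\val{N(m)}\quad\mbox{iff}\quad b_k\wedge s^m_k=0\mbox{ for all }k.
\end{equation}
From left to right, take $\pi=\pi_k$. For the converse let $\pi$ be given. The elements $\pi(e_k)\setminus\pi(e_{k+1})$, together with $\bigwedge_k\pi(e_k)$, partition the unit of $\B'$. Restricting to each in turn, we may assume that one of them is $1$.

If $\pi(e_k)=1$ and $\pi(e_{k+1})=0$, then $\pi$ factors through $\pi_k$, since $(b'\wedge e_k)\vee e_{k+1}=(b'_k)^{(k)}$ for all $b'$. A frame quotient of the complete Boolean algebra $\Omega_k$ is its restriction to an element, and Boolean values restrict accordingly. So the hypothesis on $b_k$ gives the conclusion. If instead $\pi(e_k)=1$ for all $k$, then $\pi c\ell=\pi$ by (\ref{nuclei}). In this case $\B'$ is a quotient of $H$, so it is small and $\val{\sigma(m)}_{\B'}=0$. This proves (\ref{detect}).

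If $b_k$ is disjoint from the first factor of $\Omega_k$, then $\inte b_k=0$, and so $b\leq e_k$. If every $b_k$ is disjoint from the factor $\B_{2n+1}{\restriction}-r_n$, then $\inte b_k\leq r_n$ for all $k$, and so $b\leq c(r_n)$. Hence (\ref{detect}) gives
$$e_{k+1}\leq\val{N(2k)}\leq e_k\qquad\mbox{and}\qquad\val{N(2n+1)}=c(r_n).$$
By (\ref{nuclei}), the parameter-free $J\varphi\equiv\exists k\in\omega\,(N(2k)\to\varphi)$ defines $\ell$. Moreover, $\ell$ takes the natural name for $\{n\in\omega:N(2n+1)\}$ to a name equal to $\gor$ with value $1$. By Lemma \ref{quotient} we can translate $P(\vec x)$ as $(P^{\tau_0})^J(\vec x,\{n\in\omega:N(2n+1)\})$.
\end{proof}

Theorem \ref{eliminate} follows by applying Lemma \ref{stepone} and then Lemma \ref{steptwo}. In both lemmas the new translation depends only on the old one.

\section{The logic of $\IZF$}
We first prove parts (i) and (ii) of Theorem \ref{Main}.

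\begin{theorem}[Completeness]\label{complete}
Assume that $\ZF$ is $\Sigma^0_1$-sound. There is a parameter-free translation $\tau$ such that $\IZF\vdash A^\tau$ implies $\QP\vdash A$, for every sentence $A$.
\end{theorem}
\begin{proof}
Let $\tau$ be obtained by Theorem \ref{eliminate} from the translation $\tau_0$ of Section \ref{frame}. Suppose $\IZF\vdash A^\tau$. Then $\ZF$ proves that $A^\tau$ has value $1$ over every frame.

We reason in $\ZF+V=\LL$, reading statements about $W$ as statements about forcing in the usual way. If $A$ were not derivable in $\QP$, then Theorems \ref{truth} and \ref{eliminate} would give a frame $H^*$ in $W$ with
$$\val{A^\tau}_{H^*}=c\,\val{A^{\tau_0}(\goq)}_H\neq1.$$
This is impossible, since $W$ satisfies $\ZF$.

Thus $\ZF+V=\LL$, and hence $\ZF$, proves the $\Sigma^0_1$ sentence ``$\QP\vdash A$''. By assumption this sentence is true.
\end{proof}

Together with Proposition \ref{soundness}, this gives Theorem \ref{Main}(i) and (ii). It also shows that $\QL(T)$ is unchanged if parameters are allowed in translations.

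\begin{corollary}\label{relative}
Assume that $\ZF$ is $\Sigma^0_1$-sound. There is a parameter-free translation $\tau$ such that, with $A^{\tau,\omega}$ denoting the translation of $A$ with its quantifiers relativized to $\omega$,
$$\IZF\vdash A^{\tau,\omega}\quad\mbox{iff}\quad\IQC\vdash A.$$
So the relative first-order logic of $\IZF$ is $\IQC$.
\end{corollary}
\begin{proof}
If $\IQC\nvdash A$, then $A$ has value different from $1$ in a structure with domain $\omega$ and values in a completion $H$ of the countable Lindenbaum algebra \cite{RS}. This structure is coded by a name $\goq\in V^H$. Apply Theorem \ref{eliminate} to the translation $\paar{\#P,\paar{\vec x}}\in q$. Since $\ell\check n=\check n$ and $c$ preserves all the operations, $A^{\tau,\omega}$ has value different from $1$. Conclude as in Theorem \ref{complete}.
\end{proof}

Part (iii) of Theorem \ref{Main} is proved by a pigeonhole argument of the kind used for games in algebraic logic (cf.\ \cite{HH}).

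\begin{theorem}\label{notfinite}
For every $n$ there is a finite Kripke model which forces all instances of $\PP_1,\ldots,\PP_n$ but not all theorems of $\QP$. Hence $\QP$ is not finitely axiomatizable.
\end{theorem}
\begin{proof}
Fix a set $K$ of $2n+2$ colours and $m$ with $2^m>|K|$. The model has a root and two nodes $w_0,w_1$ above it. There is one leaf $*$ above both $w_0$ and $w_1$, and each $w_e$ has $m$ further {\em private} leaves. The constant domain is
$$\{(c_0,c_1,k_0,k_1)\in2^m\times2^m\times K\times K:\ c_0=c_1\mbox{ iff }k_0=k_1\}.$$
We view $c_e$ as an assignment of bits to the private leaves of $w_e$. A unary predicate $B$ holds of an element exactly at the private leaves where its bit is $1$. A binary predicate holds of all pairs at the leaves, of no pair at the root, and at $w_e$ of the pairs with the same $k_e$.

Let $\approx$ be indiscernibility for these two predicates. At $*$ it relates all elements. At a private leaf it means that the bits there agree. At $w_e$ it means that $c_e$ and $k_e$ agree.

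To verify an instance of $\PP_l$ with $l\leq n$, it suffices to force its conclusion at the root with $\approx$ for $R$, since reflexivity of $R$ and $x\approx x'$ imply $R(x,x')$. We give a strategy for choosing the $z_j$. When $x_i=(c_0,c_1,k_0,k_1)$ is played, start a partial injection $h_i$ from $2^m$ to $K$ with $h_i(c_e)=k_e$ for $e=0,1$. At round $j$, for each leaf $t$, let $i_j(t)$ be the least $i$ such that $t$ forces $A_{ji}$, or $1$ if there is none. At each private leaf $t$ give $z_j$ the bit of $x_{i_j(t)}$. This determines $c_0$ and $c_1$ for $z_j$. Extend $h_{i_j(*)}$ injectively to these two arguments, and take its values as the colours of $z_j$. No $h_i$ ever needs more than $2n+2$ colours.

If a node forces $v_j\doteq v_k$, then $i_j$ and $i_k$ agree on the leaves above it, and so it forces $z_j\approx z_k$. If it forces $v_j\doteq\one_i$, then $i_j$ has constant value $i$ on those leaves, and so it forces $z_j\approx x_i$. Thus the strategy succeeds.

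Now consider $\PP_l$ with $l=2+4^m$ and with $\approx$ for $R$. For $j\geq3$ take
$$v_j=(\neg B(x_j),\neg\neg B(x_j),\bot,\ldots,\bot).$$
Let $x_1$ have all bits $0$, let $x_2$ have all bits $1$, and let $x_3,\ldots,x_l$ run through all pairs $(c_0,c_1)$. Suppose there were suitable responses $z_j$. The conditions at the private leaves force $z_j$ to have the same bits as $x_j$, for $j\geq 3$. If $x_j$ and $x_k$ have the same $c_e$, then $w_e$ forces $v_j\doteq v_k$, so $z_j$ and $z_k$ have the same $k_e$. We obtain functions $f_0,f_1:2^m\to K$ such that $f_0(c)=f_1(c')$ iff $c=c'$. Then $f_0$ is injective, contradicting $2^m>|K|$.

Finally, any finitely many theorems of $\QP$, and all their substitution instances, follow from the instances of $\PP_1,\ldots,\PP_n$ for some $n$.
\end{proof}

Questions about the logic of $\IZF$ can now be settled with ordinary Kripke models. Here are some examples.

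\begin{proposition}\label{examples}
\begin{itemize}
\item[(i)] $\QP$ is contained in $\IQC$ plus the schema $\neg A\vee\neg\neg A$.
\item[(ii)] $\QP$ and $\IQC$ prove the same formulas without $\bot$ and $\neg$.
\item[(iii)] $\QP$ proves neither $\neg\neg\exists x\,B(x)\to\exists x\,\neg\neg B(x)$ nor the schema $\IP$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) At round $j$ decide each $\neg A_{ji}$. Let $z_j$ be $x_i$ for the least $i$ with $\neg\neg A_{ji}$, or $x_1$ if there is none.

(ii) Add to a Kripke countermodel a greatest node, whose domain is the union of all domains and at which all atoms hold. This does not affect formulas without $\bot$ and $\neg$. The new model satisfies $\QP$ by (i).

(iii) The first formula fails on a two-element chain with growing domain, and such a model satisfies $\QP$ by (i). For $\IP$, take a root, two nodes $w_0,w_1$ above it with a common leaf $*$, and one more leaf above the root only. Let $A$ hold just at this last leaf. The domain is $\{0,1\}$, and $B(e)$ holds just at $w_e$ and $*$. The root forces $\neg A\to\exists x\,B(x)$ but not $\exists x\,(\neg A\to B(x))$. To verify $\PP_n$, let $z_j=x_{i_j(*)}$ in the notation of the previous proof, and note that $0\approx1$ holds at the last leaf.
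\end{proof}

Over $\ZFC$, every instance of $\neg\neg\exists x\,B(x)\to\exists x\,\neg\neg B(x)$ has value $1$ in every $V^H$: patch witnesses together along a maximal disjoint family. By Proposition \ref{examples}(iii), the failure of choice in the ground model of Section \ref{frame} was therefore unavoidable.

\section{Open problems}
\begin{problem}[Equality]
What is the first-order logic with equality of $\IZF$? Our argument depends on the fact that, without equality, patching can be made to depend only on $\neg\neg$-stable truth values. With equality every truth value is visible, since $\varphi$ is equivalent to $\{0:\varphi\}=\{0\}$. We do not know whether this logic is recursively enumerable.
\end{problem}

\begin{problem}[Choice principles]
Does the logic of $\IZF$ grow when Countable Choice, Dependent Choice or Markov's principle is added? Our construction was not designed to validate these principles. One may also ask for the logic of the universes $V^H$ over models of $\ZFC$, which properly extends $\QP$ by the remark above.
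\end{problem}

\begin{thebibliography}{99}
\bibitem{Barwise} J.~Barwise: {\em Some applications of Henkin quantifiers}. Israel Journal of Mathematics 25 (1976) 47--63.
\bibitem{Freyd} P.~Freyd: {\em All topoi are localic, or why permutation models prevail}. Journal of Pure and Applied Algebra 46 (1987) 49--58.
\bibitem{F73} H.~Friedman: {\em The consistency of classical set theory relative to a set theory with intuitionistic logic}. Journal of Symbolic Logic 38 (1973) 315--319.
\bibitem{FS86} H.~Friedman, A.~\v{S}\v{c}edrov: {\em On the quantificational logic of intuitionistic set theory}. Mathematical Proceedings of the Cambridge Philosophical Society 99 (1986) 5--10.
\bibitem{FNR} E.~Frittaion, T.~Nemoto, M.~Rathjen: {\em Choice and independence of premise rules in intuitionistic set theory}. Annals of Pure and Applied Logic 174 (2023); arXiv:2411.19907.
\bibitem{Grayson} R.J.~Grayson: {\em Heyting-valued models for intuitionistic set theory}. In: Applications of Sheaves, Lecture Notes in Mathematics 753 (Springer, 1979) 402--414.
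\bibitem{HH} R.~Hirsch, I.~Hodkinson: {\em Relation Algebras by Games} (North-Holland, 2002).
\bibitem{IP21} R.~Iemhoff, R.~Passmann: {\em Logics of intuitionistic Kripke-Platek set theory}. Annals of Pure and Applied Logic 172 (2021); arXiv:2007.05450.
\bibitem{Jech} T.~Jech: {\em The Axiom of Choice} (North-Holland, 1973).
\bibitem{JT} A.~Joyal, M.~Tierney: {\em An extension of the Galois theory of Grothendieck}. Memoirs of the American Mathematical Society 309 (1984).
\bibitem{Leivant} D.~Leivant: {\em Absoluteness of Intuitionistic Logic} (Mathematisch Centrum, Amsterdam, 1979).
\bibitem{NR} T.~Nemoto, M.~Rathjen: {\em The independence of premise rule in intuitionistic set theories}. arXiv:1911.08027 (2019).
\bibitem{P20} R.~Passmann: {\em De Jongh's theorem for intuitionistic Zermelo-Fraenkel set theory}. In: Computer Science Logic 2020; arXiv:1905.04972.
\bibitem{P24} R.~Passmann: {\em The first-order logic of CZF is intuitionistic first-order logic}. Journal of Symbolic Logic 89 (2024) 308--330.
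\bibitem{PP} J.~Picado, A.~Pultr: {\em Frames and Locales} (Birkh\"auser, 2012).
\bibitem{RS} H.~Rasiowa, R.~Sikorski: {\em The Mathematics of Metamathematics} (PWN, Warsaw, 1963).
\bibitem{Uftring} P.~Uftring: {\em Independence of premise for intuitionistic Zermelo-Fraenkel set theory}. arXiv:2610.11753 (2026).
\bibitem{Visser} A.~Visser: {\em Predicate logics of constructive arithmetical theories}. Journal of Symbolic Logic 71 (2006) 1311--1326.
\end{thebibliography}

\end{document}
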